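\documentclass[11pt]{article}
\usepackage{amssymb,amsfonts,amsmath,latexsym}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{open}{Open Problem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newenvironment{proof}[1][]{\par\noindent\textbf{Proof#1:} }{\hfill$\Box$\par\medskip}
\newcommand{\cube}{\{-1,1\}^n}
\newcommand{\maj}[1]{\mathsf{MAJ}_{#1}}
\newcommand{\E}{{\bf E}}
\renewcommand{\P}{{\bf P}}
\newcommand{\p}{\mathcal{P}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\Zs}{\mathcal{Z}_s}
\newcommand{\eps}{\epsilon}
\DeclareMathOperator{\artanh}{artanh}

\begin{document}
\title{Coin flipping with many parties: majority is asymptotically optimal}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Each of $k$ parties receives a uniformly random string through an independent binary symmetric channel with crossover probability $\eps$, and applies a balanced Boolean function to it. The parties want their outputs to agree. Let $\G_k(\eps)$ be the agreement probability of the majority protocol in the limit of long strings.

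We prove that no protocol beats $\G_k(\eps)$ by more than an absolute constant factor, for any $k$ and $\eps$. This settles an open problem of Mossel and O'Donnell, who asked for such a bound among majority protocols. For fixed $\eps$ we improve the factor to $1+O(k^{-c})$, with $c=c(\eps)>0$. The optimal agreement probability is therefore asymptotic to $2\sqrt{\nu}\,\Gamma(\nu)(4\pi\log k)^{(\nu-1)/2}k^{-\nu}$, where $\nu=(1-2\eps)^{-2}-1$. It was previously known up to a factor $k^{o(1)}$. Along the way we show that Borell's Gaussian noise stability theorem holds on the discrete cube up to an absolute constant factor, with no assumption on influences.
\end{abstract}

\section{Introduction}

A uniformly random string of $n$ bits is broadcast to $k$ parties. Each party receives each bit flipped with probability $\eps$, independently of everything else. Without talking to each other, the parties must each output an unbiased bit, and they succeed if the $k$ bits are equal. Mossel and O'Donnell \cite{MO05} introduced this problem, which is now also known as non-interactive correlation distillation on the star.

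The best strategy depends on the number of parties. A few parties should simply output the first bit they receive. For many parties this succeeds with exponentially small probability, while taking the majority of a long string succeeds with probability that is only polynomially small in $k$. In this paper we ask how close majority is to being optimal.

In Gaussian space the corresponding question has a complete answer: half-spaces are optimal, by a theorem of Borell \cite{B85}. The usual transfer of this theorem to the cube assumes that all influences are small, and it incurs an additive error. Neither is acceptable here, since the parties may use any balanced function and the probabilities involved tend to zero. We prove comparisons with Gaussian space which hold for all functions and have multiplicative errors.

\subsection{Definitions and notation}

\begin{definition}\
\begin{itemize}
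\item {\bf The model.} Let $\eps\in(0,1/2)$, and put
\[
\rho=1-2\eps,\qquad \kappa=\sqrt{1-\rho^2},\qquad \nu=\kappa^2/\rho^2 .
\]
The source $x$ is uniform in $\cube$. The strings $y,y^1,\ldots,y^k$ are obtained from $x$ by flipping each bit independently with probability $\eps$. We write $Tg(x)=\E[g(y)\mid x]$.

\item {\bf Protocols.} A {\em protocol} is a list of functions $f_1,\ldots,f_k:\cube\to\{0,1\}$, each of mean $1/2$. Its success probability is
\[
\p(f_1,\ldots,f_k;\eps)=\P[f_1(y^1)=\cdots=f_k(y^k)].
\]
The supremum of this quantity over all $n$ and all protocols is denoted by $\M_k(\eps)$.

\item {\bf Gaussian quantities.} Let $\phi$ and $\Phi$ be the standard normal density and distribution function. Let $X,Y$ be jointly Gaussian standard normals with correlation $-\rho$. For $\alpha,\beta\in[0,1]$ we always write $a=\Phi^{-1}(\alpha)$ and $b=\Phi^{-1}(\beta)$, and we define
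\[
J(\alpha,\beta)=\P[X\le a,\ Y\le b],\qquad
Z_\beta=\P[Y\le b\mid X]=\Phi\Big(\frac{b+\rho X}{\kappa}\Big).
\]
\end{itemize}
\end{definition}

Thus $Z_\beta$ is the Gaussian analogue of $Tg$ for a half-space $g$ of mean $\beta$. Suppose that all parties use $\maj{n}$, the majority of $n$ bits, and let $n\to\infty$ through odd values. By the central limit theorem (see \cite{MO05}), the success probability tends to
\[
\G_k(\eps)=2\,\E\big[Z_{1/2}^k\big]=2\,\E\big[(1-Z_{1/2})^k\big].
\]
In particular $\M_k(\eps)\ge\G_k(\eps)$. All logarithms are natural, and $t_+=\max(t,0)$ when $t$ is an expression in parentheses.

\subsection{Main results}

Our first result holds in the whole range of the parameters.

\begin{theorem}\label{thm:universal}
There is an absolute constant $C$ such that for all $k$ and all $\eps\in(0,1/2)$,
\[
\G_k(\eps)\le\M_k(\eps)\le C\,\G_k(\eps).
\]
\end{theorem}

Open Problem 2 of \cite{MO05} asks for this upper bound when the parties are restricted to majority functions. It is observed there that, together with a conjecture that some majority is always the best antisymmetric protocol, this would determine the optimum over antisymmetric protocols up to a constant. Theorem~\ref{thm:universal} does so unconditionally, and for all protocols.

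The constant cannot be $1$, because the first bit beats majority when $k=2$. However, the advantage over majority vanishes polynomially fast as $k$ grows.

\begin{theorem}\label{thm:sharp}
Fix $\eps$. There are $c,C>0$ such that every protocol for $k$ parties on $n$ bits satisfies
\begin{equation}\label{eq:sharp}
\p(f_1,\ldots,f_k;\eps)\le\big(1-cn^{-4}+Ck^{-c}\big)\,\G_k(\eps).
\end{equation}
Consequently, as $k\to\infty$,
\[
\M_k(\eps)=\big(1+O(k^{-c})\big)\,\G_k(\eps)\sim
2\sqrt{\nu}\,\Gamma(\nu)\,(4\pi\log k)^{(\nu-1)/2}\,k^{-\nu}.
\]
\end{theorem}

For large $k$, inequality (\ref{eq:sharp}) also shows that every protocol on at most $k^{c/5}$ bits does strictly worse than $\G_k(\eps)$. We do not prove this for all $n$; see Section~\ref{sec:open}.

Theorem~\ref{thm:universal} follows from a version of Borell's theorem on the cube, which we prove by induction on $n$.

\begin{theorem}\label{thm:borell}
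There is an absolute constant $\eta\in(0,1)$ such that for all $n\ge0$, all $\eps$, and all $f,g:\cube\to[0,1]$ with means $\alpha,\beta$,
\begin{equation}\label{eq:twofn}
\E[f(x)g(y)]\ge\eta^{-1}J(\eta\alpha,\beta).
\end{equation}
Moreover, every continuous convex function $\Psi:[0,1]\to[0,\infty)$ satisfies
\begin{equation}\label{eq:convex}
\E[\Psi(Tg)]\le\eta^{-1}\,\E[\Psi(Z_\beta)].
\end{equation}
\end{theorem}

Using symmetrization and a martingale argument, we remove the constant when one of the two sets is small. This is the source of Theorem~\ref{thm:sharp}.

\begin{theorem}\label{thm:sets}
Fix $\eps$. There are $c,C>0$ such that for all $n$ and all $f,g:\cube\to\{0,1\}$ with means $\alpha\in[0,1]$ and $\beta\in[1/4,3/4]$,
\[
\E[f(x)g(y)]\ge(1-C\alpha^c)\,J(\alpha,\beta).
\]
If $\beta=1/2$, the factor may be replaced by $1+cn^{-4}-C\alpha^c$.
\end{theorem}

The rest of the paper is arranged as follows. Section~\ref{sec:twopoint} studies the effect of a single noisy bit on $J$. Section~\ref{sec:induction} proves Theorem~\ref{thm:borell}, and Section~\ref{sec:mart} proves Theorem~\ref{thm:sets}. Section~\ref{sec:maj} returns to coin flipping and proves Theorems~\ref{thm:universal} and~\ref{thm:sharp}. Section~\ref{sec:open} lists what remains open.

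\subsection{Results obtained prior to this work}

The first bit is optimal for $k\le3$ by \cite{MO05}, and for $k\le5$ by Yu \cite{Y23}. A recent preprint of Javanmard, Mirrokni and Woodruff \cite{JMW26} extends this to $k\le9$, which answers Open Problem 1 of \cite{MO05}. It fails for $k=10$ \cite{MO05}. For fixed $\eps$ and fixed odd $n$, majority is optimal once $k$ is large in terms of both \cite{MO05}.

With $n$ unbounded, the best earlier result that we know of is due to Mossel, O'Donnell, Regev, Steif and Sudakov \cite{MORSS06}. They showed that $\M_k(\eps)=k^{-\nu+o(1)}$ for fixed $\eps$. Their lower bound comes from majority. Their upper bound, $k^{-\nu}e^{O(\sqrt{\log k})}$, comes from an inequality for two sets which they derive from reverse hypercontractivity \cite{B82}. Theorems~\ref{thm:borell} and~\ref{thm:sets} take the place of that inequality here.

Borell's theorem was transferred to functions of low influence, with an additive error, by Mossel, O'Donnell and Oleszkiewicz \cite{MOO10}. The use of $J$ as a potential function, and the identity (\ref{eq:hess}) behind it, are due to Mossel and Neeman \cite{MN15}. De, Mossel and Neeman \cite{DMN16} ran an induction with $J$ on the cube, paying a third-order error for each bit. Theirs is the closest method to ours. Computer-certified two-point inequalities of a related kind appear in \cite{JMW26}. Our starting point is that away from a central region there is no error at all, however influential the bit.

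We borrow two further ideas. Giving up a constant factor, so that an induction becomes trivial in the central region, is the device used by Bobkov, G\"otze and Houdr\'e \cite{BGH01} to prove Pinelis's tail bound for Rademacher sums \cite{P94}. The reduction to left-monotone functions is from \cite{MO05}.

\section{A two-point inequality}\label{sec:twopoint}

For $(\alpha,\beta)\in(0,1)^2$ put
\[
u=\frac{a+\rho b}{\kappa},\qquad v=\frac{b+\rho a}{\kappa},\qquad
\varphi=\frac{\phi(a)\phi(v)}{\kappa}=\frac{\phi(b)\phi(u)}{\kappa}.
\]
Then $\kappa a=u-\rho v$, and $\varphi$ is the density of $(X,Y)$ at $(a,b)$. Differentiating gives $J_\alpha=\Phi(v)$, $J_\beta=\Phi(u)$, and
\begin{equation}\label{eq:hess}
J_{\alpha\alpha}=\frac{\rho\varphi}{\phi(a)^2},\qquad
J_{\alpha\beta}=\frac{\varphi}{\phi(a)\phi(b)},\qquad
J_{\beta\beta}=\frac{\rho\varphi}{\phi(b)^2}.
\end{equation}
So $J$ is increasing and convex in each variable. It also satisfies
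\begin{equation}\label{eq:sym}
J(\alpha,\beta)=J(\beta,\alpha),\qquad J(1-\alpha,1-\beta)=J(\alpha,\beta)+1-\alpha-\beta .
\end{equation}

\begin{definition}
Let $\xi,\zeta$ be uniform signs with $\P[\xi\ne\zeta]=\eps$. For real $p,q$ with $\alpha\pm p\in[0,1]$ and $\beta\pm q\in[0,1]$, let
\[
\Delta=\E\,J(\alpha+p\xi,\ \beta-q\zeta)-J(\alpha,\beta).
\]
The point $(\alpha,\beta)$ is {\em safe} if $\Delta\ge0$ for all such $p,q$.
\end{definition}

Points on the boundary of $[0,1]^2$ are safe, by convexity in each variable. Both symmetries in (\ref{eq:sym}) preserve safety.

\subsection{Estimates uniform in $\eps$}

For real $z,t$ let $S_z(t)=\Phi(z+t)-\Phi(z-t)$. This is odd and increasing in $t$. For $t>0$ let $\gamma_z(t)=tS_z'(t)/S_z(t)$.

\begin{lemma}\label{lem:gamma}
We always have $\gamma_z(t)\ge1-t^2/2$. If $|z|\ge100+t$, then $\gamma_z(t)-1$ is at least $z^2t^2/8$ when $t\le1/|z|$, at least $t^2/2$ when $t\le1$, and at least $24t$ when $t\ge1/2$.
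\end{lemma}

\begin{proof}
We may take $z\ge0$. Let $\chi(w)=\cosh(zw)e^{-w^2/2}$. Then $S_z(t)=2\phi(z)\int_0^t\chi(w)\,dw$, so
\[
\frac1{\gamma_z(t)}=\int_0^1\frac{\chi(rt)}{\chi(t)}\,dr .
\]
The integrand is at most $e^{t^2/2}$, which gives the first claim.

Suppose $z\ge100+t$, and let $\Lambda=z\tanh(zt)-t$. By concavity of $\tanh$, we have $\Lambda\ge z^2t/2$ for $t\le1/z$, and $\Lambda\ge2t$ for $t\le1$. For $t\ge1/2$ we have $\Lambda\ge z\tanh(z/2)-z+100\ge99$. The function $(\log\chi)'(w)=z\tanh(zw)-w$ is concave and vanishes at $0$, so it is at least $\Lambda w/t$ on $[0,t]$. Hence $\chi(rt)/\chi(t)\le e^{-\Lambda t(1-r)/2}$. Since $w/(1-e^{-w})\ge1+w/2$ for $w>0$, we get $\gamma_z(t)\ge1+\Lambda t/4$.
\end{proof}

Fix $(\alpha,\beta)\in(0,1)^2$ and let $m=\Phi(u)$. We eliminate $q$ by defining
\[
F(p)=\min_{\beta_1,\beta_{-1}\in[0,1]}\E\big[J(\alpha+p\xi,\beta_\zeta)-m\beta_\zeta\big].
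\]
The function $F$ is even and continuous. By convexity $F(0)=J(\alpha,\beta)-m\beta$, and therefore
\begin{equation}\label{eq:DF}
\Delta\ge F(p)-F(0).
\end{equation}

Let $0<p<\min(\alpha,1-\alpha)$. As $J_\beta$ increases strictly from $0$ to $1$, the minimizers are unique and lie in $(0,1)$. They are smooth in the parameters, by the implicit function theorem. Write
\[
\Phi^{-1}(\alpha+p\xi)=\bar a+d_a\xi,\qquad \Phi^{-1}(\beta_\zeta)=\bar b-d_b\zeta ,
\]
let $\bar u,\bar v$ be the values of $u,v$ at $(\bar a,\bar b)$, and put
\[
t_\pm=\frac{d_a\pm\rho d_b}{\kappa},\qquad r_\pm=\frac{d_b\pm\rho d_a}{\kappa}.
\]
The conditions for the minimum are
\begin{equation}\label{eq:stat}
(1-\eps)\Phi(\bar u+t_-)+\eps\Phi(\bar u-t_+)=m=(1-\eps)\Phi(\bar u-t_-)+\eps\Phi(\bar u+t_+).
\end{equation}
Subtracting them gives
\begin{equation}\label{eq:bal}
(1-\eps)S_{\bar u}(t_-)=\eps S_{\bar u}(t_+).
\end{equation}
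Since $t_-+t_+>0$, this forces $0<t_-<t_+$, that is, $0<\rho d_b<d_a$. In particular,
\begin{equation}\label{eq:near}
|\bar u-u|\le t_+\le2d_a/\kappa,\qquad |\bar a-a|\le d_a ,
\end{equation}
where the first inequality comes from (\ref{eq:stat}). Finally, $F'(p)=\E[\xi J_\alpha(\alpha+p\xi,\beta_\zeta)]$, which reads
\begin{equation}\label{eq:Fprime}
2F'(p)=\eps S_{\bar v}(r_+)-(1-\eps)S_{\bar v}(r_-).
\end{equation}
If $d_b\le\rho d_a$, then $r_-\le0$, and so $2F'(p)\ge\eps S_{\bar v}(r_+)>0$. The next lemma treats the other case.

\begin{lemma}\label{lem:deriv}
Suppose $d_b>\rho d_a$. Then
\begin{equation}\label{eq:key}
\log\frac{\eps S_{\bar v}(r_+)}{(1-\eps)S_{\bar v}(r_-)}\ \ge\ \int_{t_-}^{t_+}\Big(\gamma_{\bar u}(t)-1-\frac{t^2}{2}\Big)\frac{dt}{t}.
\end{equation}
If in addition $\bar u+t_+\le-100$, then $F'(p)\ge0$, and either $d_a<\kappa$ or $\rho<1/2$.
\end{lemma}

\begin{proof}
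Let $\theta=d_b/d_a\in(\rho,1/\rho)$ and $\ell=\log\frac{1-\eps}{\eps}=2\artanh\rho$. Equation (\ref{eq:bal}) says that $\int_{t_-}^{t_+}\gamma_{\bar u}\,dt/t=\ell$. The left side of (\ref{eq:key}) equals $\int_{r_-}^{r_+}\gamma_{\bar v}\,dt/t-\ell$. By convexity of $\artanh$ on $[0,1)$,
\[
\log\frac{t_+}{t_-}+\log\frac{r_+}{r_-}=2\artanh(\rho\theta)+2\artanh(\rho/\theta)\ge2\ell .
\]
Also $r_+^2-r_-^2=t_+^2-t_-^2$. Using $\gamma_{\bar v}(t)\ge1-t^2/2$, we obtain
\[
\int_{r_-}^{r_+}\gamma_{\bar v}\,\frac{dt}t-\ell\ \ge\ \ell-\log\frac{t_+}{t_-}-\frac{t_+^2-t_-^2}{4},
\]
which is (\ref{eq:key}).

Now let $\bar u+t_+\le-100$. If $t_+<1$, then $d_a<\kappa$, and the integrand in (\ref{eq:key}) is nonnegative by Lemma~\ref{lem:gamma}. So suppose $t_+\ge1$. Then $\gamma_{\bar u}\ge1$ on $(0,t_+]$, and $\gamma_{\bar u}\ge1+12t_+$ on $[t_+/2,t_+]$. On the other hand, $\theta>\rho$ gives
\[
\int_{t_-}^{t_+}(\gamma_{\bar u}-1)\frac{dt}t\le2\artanh\rho-2\artanh\rho^2=\log\frac{(1+\rho)^2}{1+\rho^2}\le2\rho .
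\]
As $12\log2>2$, it follows that $t_->t_+/2$. Hence
\[
2\rho\ge12t_+\log(t_+/t_-)\ge24t_+\rho\theta .
\]
Thus $\rho<\theta\le1/12$ and $r_+\le2\theta t_+\le1/6$. So $\gamma_{\bar v}\ge1/2$ on $[r_-,r_+]$, and
\[
\int_{r_-}^{r_+}\gamma_{\bar v}\,\frac{dt}t\ge\artanh(\rho/\theta)\ge12\rho\ge\ell .
\]
Again $F'(p)\ge0$.
\end{proof}

\begin{proposition}\label{prop:far}
If $\Phi(u)\le\eps\,\Phi(-100)$, then $F$ is nondecreasing for $p\ge0$, and $(\alpha,\beta)$ is safe.
\end{proposition}

\begin{proof}
By (\ref{eq:stat}), $\eps\Phi(\bar u+t_+)\le m$. So $\bar u+t_+\le-100$ for every $p$, and Lemma~\ref{lem:deriv} applies whenever $d_b>\rho d_a$.
\end{proof}

This region shrinks as $\eps\to0$. To get an absolute constant we need a further criterion.

\begin{proposition}\label{prop:safe}
There is an absolute constant $\eta>0$ such that $(\alpha,\beta)$ is safe whenever $\alpha\le\eta$ and $\alpha-J(\alpha,\beta)\le\eta(1-\beta)$.
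\end{proposition}

\begin{proof}
We may assume that the point is interior. If $\alpha>1-\beta$, then $(1-\beta,1-\alpha)$ also satisfies the hypotheses, by (\ref{eq:sym}). So we may assume $\alpha\le1-\beta$.

The second hypothesis says that $\P[X\le a\mid Y>b]\le\eta$. Since $\P[X\le a\mid Y=w]$ increases with $w$, we have $m\le\eta$. Thus, by choosing $\eta$ small, we may assume that $-u$ and $-a$ exceed any absolute constant. By Proposition~\ref{prop:far} we may also assume $\eps\Phi(-100)<\eta$, and hence $\rho\ge1/2$.

We first show that
\begin{equation}\label{eq:au}
1/|u|\le\kappa|a|\le2|u| .
\end{equation}
As $b\le|a|$, we have $\kappa|u|=|a|-\rho b\ge(1-\rho)|a|\ge\kappa^2|a|/2$. This is the upper bound. For the lower bound let $b'=|a|/\rho$, so that $0<b'-b\le2\kappa|u|$. We have $\P[X\le a\mid Y=w]\ge1/2$ for $w\ge b'$, and $\phi(w)/\Phi(-w)\le1+b'\le3|a|$ for $w\le b'$. Therefore
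\[
2\eta\ge\Phi(-b')/\Phi(-b)\ge e^{-6\kappa|a||u|},
\]
and (\ref{eq:au}) follows.

By (\ref{eq:stat}), $\Phi(\bar u+t_-)\le2m$, so $\bar u+t_-\le u+1$. As $p$ runs over $(0,\alpha)$, the quantity $d_a$ increases from $0$ to $\infty$. Let $d_*=\kappa e^{u^2/3}$. There are three ranges to consider.

\begin{itemize}
\item {\em $d_a<\kappa$.} Here $\bar u+t_+\le u+3\le-100$, so $F'\ge0$.

\item {\em $\kappa\le d_a<d_*$.} We claim that $d_b\le\rho d_a$, so that $F'>0$. Otherwise $t_-<\kappa d_a$, and Lemma~\ref{lem:deriv} gives $\bar u+t_+>-100$. Then $S_{\bar u}(t_+)\ge\Phi(-100)/2$ and $S_{\bar u}(t_-)\le2\kappa d_a\phi(u+1)$. Since $\eps\ge\kappa^2/4$, equation (\ref{eq:bal}) yields
\[
d_a\ge\frac{\kappa\,\Phi(-100)}{16\,\phi(u+1)}>d_* ,
\]
a contradiction.

We also need a lower bound on the increase of $F$. When $\kappa\le d_a\le2\kappa$, we have $r_+\ge1/2$. From $\rho\bar v=\bar u-\kappa\bar a$, (\ref{eq:near}) and (\ref{eq:au}) we get $|\bar v|\le6|u|+12$. So $2F'\ge\eps S_{\bar v}(1/2)\ge\eps e^{-25u^2}$. On this interval the derivative of $p$ with respect to $d_a$ is at least
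\[
\phi(\bar a-d_a)\ge\phi(|a|+4\kappa)\ge\phi(a)e^{-8|u|-8}.
\]
Hence $F$ increases by at least $\eps\kappa\phi(a)e^{-26u^2}$.

\item {\em $d_a\ge d_*$.} From $\rho d_b<d_a$ we get $r_-\le2\kappa d_a$, so $F'\ge-\kappa d_a$ by (\ref{eq:Fprime}). Write $\alpha-p=\Phi(a-w)$. Then $w\ge d_a$, because $\Phi^{-1}$ is concave on $(0,1/2]$. Also $dp\le\phi(a)e^{-|a|w}dw$. So the total decrease of $F$ is at most
\[
\kappa\phi(a)\int_{d_*}^\infty we^{-|a|w}\,dw\ \le\ 4\eps\kappa\phi(a)\int_{e^{u^2/3}}^\infty te^{-t/|u|}\,dt .
\]
Here we substituted $w=\kappa t$ and used (\ref{eq:au}).
\end{itemize}
The last integral is less than $e^{-26u^2}/4$ for large $|u|$. So $F(p)\ge F(0)$ for all $p$.
\end{proof}

\subsection{Estimates for fixed $\eps$}\label{sec:fixed}

In this subsection, in Section~\ref{sec:mart} and in Section~\ref{sec:largek}, $\eps$ is fixed. The letters $c,C$ denote positive constants which depend only on $\eps$ and may change from line to line, and $A\asymp B$ means $cB\le A\le CB$. For $p,q\ge0$ let
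\[
M=\tfrac14\,\P\big[\,|\Phi(X)-\alpha|\le p,\ |\Phi(Y)-\beta|\le q\,\big].
\]

\begin{lemma}\label{lem:centre}
There is a compact set $K\subset(0,1)^2$ outside which every point is safe. On $K$ we have $\Delta\ge-CM^2$ for all $p,q\ge0$.
\end{lemma}

\begin{proof}
By Proposition~\ref{prop:far} and (\ref{eq:sym}), a point is safe unless $|u|,|v|\le C$. These inequalities define $K$.

By (\ref{eq:hess}), the second-order part of $\E[J(\alpha+p\xi,\beta+q'-q\zeta)]$ in $(p,q,q')$ is
\[
\frac{\rho\varphi}{2}\bigg[\Big(\frac{p}{\phi(a)}-\frac{q}{\phi(b)}\Big)^2+\frac{q'^2}{\phi(b)^2}\bigg].
\]
Its minimum over $q,q'$ is zero, so $F''(0)=0$. As $F$ is even and jointly smooth in $p,\alpha,\beta$, inequality (\ref{eq:DF}) gives $\Delta\ge-Cp^4$ for small $p$, uniformly on $K$. For other $p$ this follows from $\Delta\ge-1$. By symmetry $\Delta\ge-Cq^4$, and hence $\Delta\ge-Cp^2q^2$. Finally $M\ge cpq$, since the density $J_{\alpha\beta}$ is bounded below near $K$.
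\end{proof}

For $s$ large in terms of $\eps$, let $\Zs$ be the set of points $(\alpha,\beta)$ with
\[
|a+s|\le\rho s/4,\qquad |b|\le\rho s/4 .
\]
On $\Zs$, and within distance $2$ of it in the coordinates $(a,b)$, we have $-u\asymp-v\asymp s$. Now
\[
J=\varphi\int_0^\infty\!\!\int_0^\infty\exp\Big(\frac{uw+vw'}{\kappa}-\frac{w^2+2\rho ww'+w'^2}{2\kappa^2}\Big)\,dw\,dw' ,
\]
while $\partial_aJ=\phi(a)\Phi(v)$ and $\partial_bJ=\phi(b)\Phi(u)$. So in this region
\begin{equation}\label{eq:zone}
J\asymp\varphi/s^2,\qquad \partial_a\log J\asymp\partial_b\log J\asymp s .
\end{equation}
Moving $a$ and $b$ by $O(1/s)$ changes $\phi(a)$, $\phi(b)$, $\varphi$ and $J$ by bounded factors. We therefore measure the size of a step by
\[
\omega=\min\Big(1,\ \frac{sp}{\phi(a)}+\frac{sq}{\phi(b)}\Big).
\]
If $\omega$ is below a small constant, the step changes $a$ and $b$ by at most $C\omega/s$.

\begin{lemma}\label{lem:gain}
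On $\Zs$ we have $\Delta\ge cJ(\alpha,\beta)\,\omega^4$ for all $p,q\ge0$.
\end{lemma}

\begin{proof}
We use only that $-u\asymp-v\asymp s$ and $|a|,|b|\le2s$. These conditions are symmetric in $a$ and $b$, so we may assume $p\ge\omega\phi(a)/(2s)$. Let $p_1=c_1\omega\phi(a)/s$ for a small constant $c_1$. By Proposition~\ref{prop:far}, $\Delta\ge F(p_1)-F(0)$.

Consider the derivative of $F$ at a point $p'\in(0,p_1)$. There $d_a\asymp p'/\phi(a)$. By (\ref{eq:near}) and $\rho\bar v=\bar u-\kappa\bar a$, both $|\bar u-u|$ and $|\bar v-v|$ are at most $Cd_a$. For small $c_1$ it follows that $|\bar u|\asymp s$, $t_+\le1/|\bar u|$, and $S_{\bar v}(r_+)\ge cd_a\phi(v)$.

If $d_b>\rho d_a$, then by Lemma~\ref{lem:gamma} the right side of (\ref{eq:key}) is at least $cs^2(t_+^2-t_-^2)\ge cs^2d_a^2$. So (\ref{eq:Fprime}) gives $F'(p')\ge cs^2d_a^3\phi(v)$. The same bound holds if $d_b\le\rho d_a$, since $sd_a\le C$. Integrating and using (\ref{eq:zone}), we get
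\[
\Delta\ge cs^2\phi(a)\phi(v)(\omega/s)^4\ge cJ\omega^4 .
\]
\end{proof}

\section{Induction and convexity}\label{sec:induction}

The points left uncovered by Proposition~\ref{prop:safe} are ones at which (\ref{eq:twofn}) holds for a trivial reason.

\medskip
\begin{proof}[ of Theorem~\ref{thm:borell}]
Take $\eta$ from Proposition~\ref{prop:safe}. We prove (\ref{eq:twofn}) by induction on $n$. For $n=0$ it says that $J(\eta\alpha,\beta)\le\eta\alpha\beta$. This holds because $J(\cdot,\beta)$ is convex, $J(0,\beta)=0$ and $J(1,\beta)=\beta$.

Let $n\ge1$. If $\eta\alpha-J(\eta\alpha,\beta)\ge\eta(1-\beta)$, then
\[
\E[f(x)g(y)]\ge\alpha+\beta-1\ge\eta^{-1}J(\eta\alpha,\beta).
\]
Otherwise $(\eta\alpha,\beta)$ is safe. Write $\E[f(x)\mid x_1]=\alpha+px_1$ and $\E[g(y)\mid y_1]=\beta-qy_1$. Conditioning on $(x_1,y_1)$ and applying the induction hypothesis, we get
\[
\E[f(x)g(y)]\ge\eta^{-1}\,\E J(\eta\alpha+\eta px_1,\ \beta-qy_1)\ge\eta^{-1}J(\eta\alpha,\beta).
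\]

To deduce (\ref{eq:convex}), let $w\in[0,1]$, and let $f$ be the indicator of $\{Tg<w\}$, with mean $\alpha$. By (\ref{eq:twofn}),
\begin{align*}
\E(w-Tg)_+&=w\alpha-\E[f(x)g(y)]\le\eta^{-1}\big(w\eta\alpha-J(\eta\alpha,\beta)\big)\\
&=\eta^{-1}\,\E\big[w-Z_\beta;\ \Phi(X)\le\eta\alpha\big]\le\eta^{-1}\,\E(w-Z_\beta)_+ .
\end{align*}
This is (\ref{eq:convex}) for $\Psi(t)=(w-t)_+$. Applying it to $1-g$ gives (\ref{eq:convex}) for $\Psi(t)=(t-w)_+$. Every nonnegative continuous convex function on $[0,1]$ is a uniform limit of nonnegative combinations of these functions and the constant $1$.
\end{proof}

\section{Symmetrization and martingales}\label{sec:mart}

We now prove Theorem~\ref{thm:sets}. Reveal the bits one at a time, and follow the conditional means of $f$ and $g$. Steps taken in $K$ may lose against the Gaussian bound, while steps taken in $\Zs$ gain. We will measure the gains and the losses by the same supermartingale. Since the gains come first, they pay for all but a polynomially small part of the losses.

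Let $h=1-g$. Let $\partial_if$ be half the difference between the restrictions of $f$ to $x_i=1$ and $x_i=-1$. A function is {\em left-monotone} if it does not decrease when $x_i$ is changed from $-1$ to $1$, nor when $(x_i,x_j)$ is changed from $(-1,1)$ to $(1,-1)$ with $i<j$.

\begin{lemma}\label{lem:shift}
Among pairs $f,g:\cube\to\{0,1\}$ with given means, $\E[f(x)g(y)]$ is minimized by a pair for which $f$ and $h$ are left-monotone.
\end{lemma}

\begin{proof}
Let $\chi=x_i$, or $\chi=(x_i-x_j)/2$ with $i<j$. Write $f=f'+\chi f''$, where $f'$ is invariant under the corresponding flip or swap, and $f''$ does not depend on the coordinates involved. Decompose $h$ in the same way. Then
\[
\E[f(x)h(y)]=\E[f'(x)h'(y)]+\E[\chi(x)\chi(y)]\,\E[f''(x)h''(y)],
\]
and $\E[\chi(x)\chi(y)]>0$. Replacing $f'',h''$ by their absolute values only permutes the values of $f$ and $h$, and it does not decrease $\E[f(x)h(y)]=\alpha-\E[f(x)g(y)]$. If it changes either function, it increases $\E[(f+h)(x)\sum_i(n+1-i)x_i]$. So repeating it ends at a left-monotone pair.
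\end{proof}

From now on $f$ and $h$ are left-monotone. Let $\F_t$ be generated by $x_i,y_i$ for $i\le t$, and write $\E_t$ for the conditional expectation given $\F_t$. Put
\[
\alpha_t=\E_tf(x),\quad \beta_t=\E_tg(y),\quad P_t=\E_t[f(x)g(y)],\quad J_t=J(\alpha_t,\beta_t).
\]
Then $P_n=J_n$, and $J_t=0$ implies $P_t=0$. For $t<n$ put
\[
p_t=\E_t\partial_{t+1}f(x),\qquad q_t=\E_t\partial_{t+1}h(y),\qquad N_t=\E_t[\partial_{t+1}f(x)\,\partial_{t+1}h(y)],
\]
and let $N_n=0$. These quantities lie in $[0,1]$, and
\[
\alpha_{t+1}=\alpha_t+p_tx_{t+1},\qquad\beta_{t+1}=\beta_t-q_ty_{t+1}.
\]
We write $a_t,b_t,\Delta_t,M_t,\omega_t$ for the quantities of Section~\ref{sec:twopoint} at $(\alpha_t,\beta_t,p_t,q_t)$. Thus $\E_tJ_{t+1}=J_t+\Delta_t$.

\begin{lemma}\label{lem:super}
The process $N_t$ is a supermartingale, and $\E_t\sum_{i\ge t}N_i\le C$.
\end{lemma}

\begin{proof}
Let $t\le n-2$. Write $f=f_0+f_1x_{t+1}+f_2x_{t+2}+f_{12}x_{t+1}x_{t+2}$, with coefficients depending on the other coordinates, and expand $h$ likewise. Left-monotonicity gives $f_1\ge f_2\ge0$ and $h_1\ge h_2\ge0$. Therefore
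\[
N_t=\E_t[f_1h_1+\rho f_{12}h_{12}]\ge\E_t[f_2h_2+\rho f_{12}h_{12}]=\E_tN_{t+1}.
\]
The case $t=n-1$ is trivial. For the second claim, let $\hat f,\hat h$ be the Fourier coefficients of $f$ and $h$ with their first $t$ coordinates fixed. Then
\[
\E_t\sum_{i\ge t}N_i=\sum_{I\ne\emptyset}|I|\rho^{|I|-1}\hat f(I)\hat h(I)\le\max_{j\ge1}j\rho^{j-1},
\]
by Cauchy--Schwarz and Parseval.
\end{proof}

\begin{lemma}\label{lem:jump}
Suppose $t<n$, $(\alpha_t,\beta_t)\in\Zs$ and $P_t\le2J_t$. Then $a_{t+1}\le a_t+C/s$ and $b_{t+1}\le b_t+C/s$. Moreover $J_{t+1}\le CJ_t$ and $M_t\le CJ_t\omega_t^2$.
\end{lemma}

\begin{proof}
Multiplying $\alpha_t$ by $2$ or by $\eta$ moves $a_t$ by $O(1/s)$. Since $\alpha_{t+1}\le2\alpha_t$, the first claim follows. The outcome $(x_{t+1},y_{t+1})=(1,-1)$ has probability $\eps/2$, so Theorem~\ref{thm:borell} gives
\[
2J_t\ge P_t\ge\tfrac{\eps}{2}\,J(\eta\alpha_t,\ \beta_t+q_t).
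\]
If $\beta_t+q_t\ge\Phi(b_t+w/s)$ with $0\le w\le s$, then the right side is at least $ce^{cw}J_t$, by (\ref{eq:zone}). So $w\le C$, which proves the second claim.

It follows that $J(\alpha_t+p_t,\beta_t+q_t)\le CJ_t$, and this quantity bounds both $J_{t+1}$ and $M_t$. It remains to bound $M_t$ when $\omega_t$ is small. In that case $4M_t$ is the probability of a rectangle with sides at most $C\omega_t/s$, on which the density of $(X,Y)$ is at most $Cs^2J_t$.
\end{proof}

Lemmas~\ref{lem:centre} and~\ref{lem:gain} involve Gaussian quantities, while Lemma~\ref{lem:super} concerns $N_t$. To connect them, we measure the failure of the bound $P_t\ge J_t$ by a strictly convex function. For a constant $\lambda\ge1$ let
\[
\psi(r)=\big(e^{\lambda(1-r)}-1\big)_+,\qquad H_t=J_t\,\psi(P_t/J_t),
\]
with $H_t=0$ if $J_t=0$. Note that $(J_t-P_t)_+\le H_t\le e^\lambda J_t$ and $H_n=0$.

\begin{proposition}\label{prop:drift}
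There is a choice of $\lambda$, depending only on $\eps$, for which the following hold for all $t<n$.
\begin{itemize}
\item[(a)] $\E_tH_{t+1}-H_t\ge-CN_t^2\,{\bf 1}\{(\alpha_t,\beta_t)\in K\}$.
\item[(b)] If $H_t>0$ and $(\alpha_t,\beta_t)\in\Zs$, then $\E_tH_{t+1}-H_t\ge cN_t\omega_t^2$.
\end{itemize}
\end{proposition}

\begin{proof}
We may assume $H_t>0$, so that $\theta=P_t/J_t<1$. Let $B=e^{\lambda(1-\theta)}$. Since $e^{-w}-1+w\ge\frac13\min(w^2,|w|)$ for all real $w$,
\[
\psi(r)\ge\psi(\theta)+\psi'(\theta)(r-\theta)+\tfrac13B\min\big(\lambda^2(r-\theta)^2,\ \lambda|r-\theta|\big).
\]
Given $\F_t$, regard $P_{t+1}$ and $J_{t+1}$ as multilinear polynomials in $x_{t+1},y_{t+1}$. Their coefficients of $x_{t+1}y_{t+1}$ are $-N_t$ and $-M_t$ respectively. Hence at one of the four outcomes,
\[
|P_{t+1}-\theta J_{t+1}|\ge D:=|N_t-\theta M_t| .
\]
Each outcome has probability at least $\eps/2$. Let $J^*$ be the largest of the four values of $J_{t+1}$. Take $r=P_{t+1}/J_{t+1}$ above, multiply by $J_{t+1}$, and average; outcomes with $J_{t+1}=0$ contribute zero to every term. As $P_t$ is a martingale, we obtain
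\begin{equation}\label{eq:drift}
\E_tH_{t+1}-H_t\ge A\Delta_t+\frac{\eps B}{6}\min\Big(\frac{\lambda^2D^2}{J^*},\ \lambda D\Big),
\end{equation}
where $A=\psi(\theta)-\theta\psi'(\theta)=B(1+\lambda\theta)-1$ lies in $[\lambda,2\lambda B]$.

(a) Outside $K$ we have $\Delta_t\ge0$, and we are done. On $K$, Theorem~\ref{thm:borell} gives $\theta\ge P_t\ge c$, and Lemma~\ref{lem:centre} gives $\Delta_t\ge-C_1M_t^2$. If $N_t\ge\theta M_t/2$, the claim follows at once. Otherwise $D\ge cM_t$, and the right side of (\ref{eq:drift}) is at least
\[
B\big(c_1\min(\lambda^2M_t^2,\ \lambda M_t)-2C_1\lambda M_t^2\big),
\]
where $c_1$ and $C_1$ do not depend on $\lambda$. Choose $\lambda=\max(1,2C_1/c_1)$. Then this expression is nonnegative if $M_t\le c_1/(2C_1)$. In the remaining case $p_t,q_t\ge M_t\ge c$. Theorem~\ref{thm:borell}, applied to the restrictions of $\partial_{t+1}f$ and $\partial_{t+1}h$, then gives $N_t\ge c$. So the claim follows from $A\Delta_t\ge-C$.

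(b) By Lemma~\ref{lem:jump}, $J^*\le CJ_t$ and $M_t\le CJ_t\omega_t^2$. Also $P_{t+1}\le2P_t/\eps$, so $N_t\le CJ_t$ and $D\le CJ_t$. By Lemma~\ref{lem:gain}, the right side of (\ref{eq:drift}) is at least $c(J_t\omega_t^4+D^2/J_t)$. On the other hand,
\[
N_t\omega_t^2\le(M_t+D)\,\omega_t^2\le C\big(J_t\omega_t^4+D^2/J_t\big).
\]
\end{proof}

\begin{proof}[ of Theorem~\ref{thm:sets}]
We may assume that $\alpha$ is positive and small. Then $s=-\Phi^{-1}(\alpha)$ is large and $(\alpha_0,\beta_0)\in\Zs$. For the first assertion we may also assume $P_0<J_0$. As $e^{-s^2}\le\alpha$, it suffices to show that $H_0\le Ce^{-cs^2}J_0$.

Let $\Omega_t=\sum_{i<t}\omega_i^2$, and let $L=c_2s^2$ for a small constant $c_2$. Let $\sigma\le n$ be the first time $t$ at which $H_t=0$, or $(\alpha_t,\beta_t)\notin\Zs$, or $\Omega_t\ge L$. Define
\[
\mathcal E_1=\{(\alpha_\sigma,\beta_\sigma)\notin\Zs\},\qquad
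\mathcal E_2=\{\Omega_\sigma\ge L\},\qquad \mathcal N=\E[N_\sigma;\mathcal E_2].
\]
By Proposition~\ref{prop:drift}(b),
\begin{equation}\label{eq:budget}
H_0+c\,\E\sum_{t<\sigma}N_t\omega_t^2\ \le\ \E[H_\sigma;\mathcal E_1]+\E[H_\sigma;\mathcal E_2].
\end{equation}
We estimate the three expectations in turn.

{\em The gain.} On the event $\Omega_\sigma>r$, let $\tau_r<\sigma$ be the time $t$ with $\Omega_t\le r<\Omega_{t+1}$. This is a stopping time, because $\omega_t$ is $\F_t$-measurable. Optional stopping for $N_t$ gives
\begin{equation}\label{eq:gain}
\E\sum_{t<\sigma}N_t\omega_t^2=\int_0^\infty\E[N_{\tau_r};\Omega_\sigma>r]\,dr\ge\int_0^L\E[N_\sigma;\Omega_\sigma>r]\,dr\ge L\mathcal N .
\end{equation}

{\em Early exit.} Let $(\ell_1,\ell_2)$ be the gradient of $\log J$ in the coordinates $(a,b)$ at $(a_0,b_0)$. By (\ref{eq:zone}), $\ell_1\asymp\ell_2\asymp s$. For $\mu_1,\mu_2>0$ put
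\[
U_t^\mu=\exp\big(\mu_1(a_t-a_0)+\mu_2(b_t-b_0)\big).
\]
A Gaussian distribution function is log-concave \cite{P73}, so $J_t\le J_0U_t^{(\ell_1,\ell_2)}$. On $\mathcal E_1$, one of $a,b$ has moved by at least $\rho s/5$. Therefore
\[
J_\sigma{\bf 1}_{\mathcal E_1}\le J_0\,e^{-cs^2}\sum_\mu U_\sigma^\mu ,
\]
where $\mu$ runs over $(2\ell_1,\ell_2)$, $(\ell_1/2,\ell_2)$, $(\ell_1,2\ell_2)$ and $(\ell_1,\ell_2/2)$.

For these $\mu$ and for $t<\sigma$ we claim that $\E_tU^\mu_{t+1}\le e^{C\omega_t^2}U_t^\mu$. When $\omega_t$ is small, apply Taylor's theorem to $U^\mu$ as a function of $(\alpha,\beta)$. The linear term has mean zero, and the second derivative along the step is at most $C\omega_t^2U_t^\mu$. When $\omega_t$ is bounded below, use $U^\mu_{t+1}\le CU_t^\mu$, which follows from Lemma~\ref{lem:jump}. This proves the claim.

Since $\Omega_\sigma\le L+1$, we conclude that $\E U_\sigma^\mu\le e^{C(L+1)}$. None of these constants depends on $c_2$. So for small $c_2$,
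\begin{equation}\label{eq:exit}
\E[H_\sigma;\mathcal E_1]\le Ce^{-cs^2}J_0 .
\end{equation}

{\em The loss.} Let $\Lambda_t=\sum_{\sigma\le i<t}N_i{\bf 1}\{(\alpha_i,\beta_i)\in K\}$. On the event $\Lambda_n>r$, let $\tau'_r\ge\sigma$ be the stopping time $t$ with $\Lambda_t\le r<\Lambda_{t+1}$. We have $P_t\ge c$ on $K$, so the maximal inequality gives $\P[\Lambda_n>0]\le CP_0$. Lemma~\ref{lem:super} and Markov's inequality at time $\tau_r'$ give $\P[\Lambda_n>r+C]\le\frac12\P[\Lambda_n>r]$. Hence $\P[\Lambda_n>r]\le CP_0e^{-cr}$.

Now use $H_n=0$, Proposition~\ref{prop:drift}(a), optional stopping, and $N_t\le1$. For every $R>0$,
\begin{align}
\E[H_\sigma;\mathcal E_2]&\le C\int_0^\infty\E[N_{\tau'_r};\ \mathcal E_2,\ \Lambda_n>r]\,dr\notag\\
&\le C\int_0^\infty\min\big(\mathcal N,\ \P[\Lambda_n>r]\big)\,dr\le CR\,\mathcal N+CP_0e^{-cR}.\label{eq:loss}
\end{align}

Take $R$ to be a sufficiently small constant multiple of $L$, and substitute (\ref{eq:gain}), (\ref{eq:exit}) and (\ref{eq:loss}) into (\ref{eq:budget}). The gain absorbs the term $CR\mathcal N$. What remains is $H_0\le Ce^{-cs^2}J_0$, which proves the first assertion.

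Finally let $\beta=1/2$. We may assume $P_0\le2J_0$, and then $q_0\le1/4$ by Lemma~\ref{lem:jump}. Left-monotonicity and the Poincar\'e inequality give
\[
np_0\ge\sum_i\E\,\partial_if=2\sum_i\E(\partial_if)^2\ge2\alpha(1-\alpha).
\]
As $\alpha\asymp\phi(s)/s$, it follows that $\omega_0\ge c/n$. Apply the first assertion conditionally on $\F_1$, and then Lemma~\ref{lem:gain}. We get
\[
P_0=\E P_1\ge(1-C\alpha^c)\,\E J_1\ge(1-C\alpha^c)(1+cn^{-4})J_0 .
\]
\end{proof}

\section{Comparison with majority}\label{sec:maj}

Write $Z=Z_{1/2}$. The parties' outputs are independent given $x$, so the inequality of arithmetic and geometric means gives
\begin{equation}\label{eq:amgm}
\p(f_1,\ldots,f_k;\eps)=\E\prod_iTf_i+\E\prod_i(1-Tf_i)\le2\max_g\E(1-Tg)^k .
\end{equation}
The maximum is over functions $g:\cube\to\{0,1\}$ of mean $1/2$.

\subsection{All $k$, $n$ and $\eps$}

\begin{proof}[ of Theorem~\ref{thm:universal}]
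Combine (\ref{eq:amgm}) with (\ref{eq:convex}) for $\Psi(t)=(1-t)^k$. This gives $\M_k(\eps)\le\eta^{-1}\G_k(\eps)$. The lower bound comes from the majority protocols.
\end{proof}

\subsection{Fixed $\eps$; $k\to\infty$, uniformly in $n$}\label{sec:largek}

Let $Q(w)=\P[Z\le w]=\Phi(\sqrt\nu\,\Phi^{-1}(w))$. From $\Phi(-z)\sim\phi(z)/z$ we get, as $w\to0$,
\begin{equation}\label{eq:Q}
Q(w)\sim\nu^{-1/2}w^\nu\big(4\pi\log(1/w)\big)^{(\nu-1)/2},\qquad \frac{wQ'(w)}{Q(w)}\to\nu .
\end{equation}
For $\delta>-1$ we have
\begin{equation}\label{eq:layer}
\E\big(1-(1+\delta)Z\big)_+^k=\int_0^1k(1-w)^{k-1}\,Q\Big(\frac w{1+\delta}\Big)\,dw .
\end{equation}
Take $\delta=0$, rescale $w$ by $1/k$, and apply dominated convergence. This gives
\begin{equation}\label{eq:G}
\G_k(\eps)\sim2\,\Gamma(\nu+1)\,Q(1/k)\sim2\sqrt\nu\,\Gamma(\nu)(4\pi\log k)^{(\nu-1)/2}k^{-\nu}.
\end{equation}

\begin{proof}[ of Theorem~\ref{thm:sharp}]
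By (\ref{eq:G}) it suffices to prove (\ref{eq:sharp}), and by Theorem~\ref{thm:universal} we may assume that $k$ is large. Let $g$ be as in (\ref{eq:amgm}), and let $0<w\le k^{-1/2}$. Let $f$ be the indicator of $\{Tg<w\}$, with mean $\alpha$. By (\ref{eq:convex}),
\[
w\alpha\le\E(2w-Tg)_+\le2\eta^{-1}w\,Q(2w),
\]
so $\alpha\le Ck^{-c}$. Theorem~\ref{thm:sets} now gives $\E[f(x)g(y)]\ge(1+\delta)J(\alpha,1/2)$, where $\delta=cn^{-4}-Ck^{-c}$ does not depend on $w$. We may assume $|\delta|\le1/2$. Since $J(\alpha,1/2)=\E[Z;X\le a]$,
\[
\E(w-Tg)_+\le w\alpha-(1+\delta)J(\alpha,1/2)\le\E\big(w-(1+\delta)Z\big)_+ .
\]

For $z\ge0$ we have $(1-z)_+^k=\int_0^1(w-z)_+\,k(k-1)(1-w)^{k-2}\,dw$. The range $w>k^{-1/2}$ contributes at most $Ce^{-\sqrt k/2}$ to this integral. Hence
\[
\E(1-Tg)^k\le\E\big(1-(1+\delta)Z\big)_+^k+Ce^{-\sqrt k/2}.
\]
By (\ref{eq:Q}), for $w\le k^{-1/2}$ the ratio $Q(w/(1+\delta))/Q(w)$ is at most $(1+\delta)^{-\nu/2}$ if $\delta\ge0$, and at most $(1+\delta)^{-2\nu}$ if $\delta<0$. In both cases it is at most $1-cn^{-4}+Ck^{-c}$. So (\ref{eq:layer}) gives
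\[
2\,\E(1-Tg)^k\le\big(1-cn^{-4}+Ck^{-c}\big)\G_k(\eps)+Ce^{-\sqrt k/2}.
\]
By (\ref{eq:G}), the last term can be absorbed into $Ck^{-c}\G_k(\eps)$. Now (\ref{eq:sharp}) follows from (\ref{eq:amgm}).
\end{proof}

\section{Open problems}\label{sec:open}

Theorem~\ref{thm:sharp} falls short of an exact solution. The error $e^{-cs^2}$ in (\ref{eq:exit}) and (\ref{eq:loss}) does not shrink with the influences of the functions, while the gain in Lemma~\ref{lem:gain} does. So we cannot exclude that a protocol on very many bits beats $\G_k(\eps)$ by a polynomially small proportion.

\begin{open}
Fix $\eps$. Is $\M_k(\eps)=\G_k(\eps)$ for all sufficiently large $k$?
\end{open}

Our results also leave open Conjecture O of \cite{MO05}, which asserts that for odd $n$ some majority function is always the best antisymmetric protocol. Finally, we have not tried to optimize $\eta$, and the value given by our proof is extremely small.

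\begin{open}
Determine the best constants in Theorems~\ref{thm:universal} and~\ref{thm:borell}.
\end{open}

\end{document}
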